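\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
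\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\pd}{pd}

\title[Descent and Rouquier dimension]{The cost of descent for the Rouquier dimension\\ of coherent algebras over schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existence of a strong generator for the bounded derived category of a coherent algebra can be tested on an open cover. We show that the Rouquier dimension cannot, and we determine the size of the failure for algebras of finite global dimension. On every smooth projective variety of dimension $d$, over any field, there are such algebras whose Rouquier dimension is asymptotically $d+1$ times its largest value on an affine open, and no larger factor is possible. Similar examples show that Rouquier dimension descends along a finite cover $f\colon Y\to X$ of smooth projective varieties, for all coherent algebras, exactly when $\cO_X\to f_*\cO_Y$ splits. In particular, it is not invariant under finite \'etale covers in positive characteristic.
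\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Rouquier dimension of a triangulated category counts the cones needed to build all of its objects from a single one. In algebraic geometry its finiteness is usually established by descent: one finds generators on a cover and assembles them into a generator on the base \cite{Nee21,Aok21,Lan24}. De Deyn, Lank and Manali Rahul \cite{DLM} developed this method for \emph{noncommutative schemes} $(X,\cA)$, where $\cA$ is a coherent algebra over a scheme $X$, and for the Zariski, \'etale, fppf and h topologies.

Each of these arguments multiplies the number of cones by a constant depending on the cover, and one would like to know whether this loss is real. There is evidence that it is not. Letz showed that generation time is computed locally when the base is affine \cite[\S3]{Let21}. Lank and Olander showed that Rouquier dimension is unchanged by \'etale covers of affine schemes with a dualizing complex \cite{LO24}. Moreover, a smooth affine variety of dimension $d$ has Rouquier dimension $d$ \cite{Rou08}. Thus Orlov's conjecture \cite[Conjecture 10]{Orl09}, which predicts the same value for smooth quasi-projective varieties, says precisely that nothing is lost in Zariski descent when $\cA=\cO_X$.

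We prove that for coherent algebras the loss is real, that it is multiplicative, and that it already occurs for locally trivial bundles of finite dimensional algebras of finite global dimension over $\mathbb{P}^1$. We also find the best possible constants.

To state the results we fix some terminology. For an object $G$ of a triangulated category $\mathcal{T}$, the subcategory $\langle G\rangle_{r+1}$ consists of the objects obtained from $G$ by shifts, finite sums, summands and at most $r$ cones. The \emph{Rouquier dimension} $\dim\mathcal{T}$ is the least $r$ such that $\mathcal{T}=\langle G\rangle_{r+1}$ for some $G$. We call a coherent algebra \emph{regular} if its stalks have finite global dimension.

\subsection{Descent for open covers}
Our main result is the following.

\begin{introthm}[see Theorems \ref{thm:zariski} and \ref{thm:upper}]\label{A}
Let $X$ be a smooth projective variety of dimension $d\geq1$ over a field.
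\begin{enumerate}
\item For every $n\geq2$ there is a regular locally free $\cO_X$-algebra $\cA$ such that
\[
\dim\Db(\cA)\geq(d+1)n-2,\qquad\text{while}\qquad \dim\Db(\cA|_U)\leq n+2d
\]
for every affine open $U\subseteq X$.
\item Let $\cA$ be any regular coherent $\cO_X$-algebra. If $\dim\Db(\cA|_U)\leq\ell$ for every member $U$ of some affine open cover, then
\[
\dim\Db(\cA)\leq(d+1)\ell+2d.
\]
\end{enumerate}
\end{introthm}

So, among regular algebras of local Rouquier dimension at most $\ell$, the largest Rouquier dimension is $(d+1)\ell$ up to an error bounded in terms of $d$ alone. Taking $n=d\geq2$ gives local dimension at most $3d$ and Rouquier dimension at least $d^2+d-2$. Hence there is no linear bound that is independent of the base. Passing to a finer topology does not help, as the local bound in (1) also holds on every affine scheme that is \'etale over $X$.

The algebras in (1) are very well behaved in other respects. They are Zariski locally constant, and for $X=\mathbb{P}^d$ their derived categories have full exceptional collections. They do not contradict Orlov's conjecture, but they show that it is not an instance of a local-to-global principle for regular noncommutative schemes.

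The affine hypothesis in Letz's theorem turns out to be necessary in a strong sense.

\begin{introthm}[see Theorem \ref{thm:affine}]\label{B}
Let $X$ be a smooth quasi-projective variety over an uncountable field. The following are equivalent:
\begin{enumerate}
\item $X$ is affine,
\item $\dim\Db(\cA)=\max_i\dim\Db(\cA|_{U_i})$ for every coherent $\cO_X$-algebra $\cA$ and every finite affine open cover $\{U_i\}$.
\end{enumerate}
\end{introthm}

\subsection{Descent for finite covers}
Let $f\colon Y\to X$ be finite and faithfully flat, and complete the unit to a triangle
\[
C\xrightarrow{\ \phi\ }\cO_X\to f_*\cO_Y\to C[1].
\]
The \emph{descendability index} $\nu(f)$ is the least $\nu$ with $\phi^{\otimes\nu}=0$. This is the constant produced by the method of \cite{Aok21,DLM}, which gives
\begin{equation}\label{eq:known}
\dim\Db(\cA)+1\leq\nu(f)\cdot\big(\dim\Db(f^*\cA)+1\big).
\end{equation}
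One has $\nu(f)=1$ exactly when $\cO_X\to f_*\cO_Y$ splits, as it always does in characteristic zero.

\begin{introthm}[see Theorem \ref{thm:finite}]\label{C}
Let $f\colon Y\to X$ be a finite surjective morphism of smooth projective varieties over a field of characteristic $p>0$. The following are equivalent:
\begin{enumerate}
\item $\dim\Db(\cA)\leq\dim\Db(f^*\cA)$ for every coherent $\cO_X$-algebra $\cA$,
\item $\cO_X\to f_*\cO_Y$ splits.
\end{enumerate}
Moreover, if $p\geq\nu(f)$, for instance if $p>\dim X$, then the factor $\nu(f)$ in \eqref{eq:known} cannot be replaced by any smaller real number.
\end{introthm}

Invariance under arbitrary finite \'etale covers is asserted in \cite[Corollary 5.21]{DLM}. Theorem \ref{C} shows that this needs a splitting hypothesis; see Remark \ref{rem:correction}. In fact, a finite \'etale cover can divide the Rouquier dimension by a factor arbitrarily close to its degree (Example \ref{ex:degree}).

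\subsection{The construction}
All of our examples come from one construction, whose input is a vector bundle $\cV$ and a class $\xi\in H^1(X,\cV)$ with $\xi^c\neq0$ in $H^c(X,\bigwedge^c\cV)$. It has three ingredients.
\begin{itemize}
\item Nilpotence is not a local property for sheaves of dg algebras. We write down a sheaf of dg algebras in which a product of $(c+1)n-1$ global sections equals $\xi^c$. Wherever $\xi$ vanishes, it is quasi-isomorphic to one in which all products of $n+c$ elements of the augmentation ideal are zero.
\item Dg modules over the cobar construction of its dual, in a finite range of degrees, are the modules over an ordinary coherent algebra $\cA$. The long product bounds the dimension of $\cA$ from below, by Oppermann's method of generic families \cite{Opp09}. The vanishing of the short products gives a short filtration of the diagonal bimodule, which bounds the dimension from above as in \cite{Rou08,BF12}.
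\item When cones are counted along such a filtration, the base contributes only once, and not once for every layer (Proposition \ref{prop:layers}). The same fact yields the sharp constant in Theorem \ref{A}(2).
\end{itemize}

There is a topological parallel in the inequality $\operatorname{cat}E+1\leq(\operatorname{cat}B+1)(\operatorname{cat}F+1)$ for the Lusternik--Schnirelmann category of a fibration \cite{Var65}. We also point to \cite[Example 10.1]{BDS26}, where an \'etale double cover in characteristic two is used to show that a different invariant, attached to birational derived splinters, is not local.

\subsection{Notation}
We fix a field $k$. All schemes are quasi-projective over $k$, and varieties are integral. Unadorned tensor products are over the structure sheaf. Modules are left modules unless stated otherwise; to translate to the conventions of \cite{DLM}, take opposite algebras. For a coherent algebra $\cA$ we write $\Dqc(\cA)$ for the derived category of complexes with quasi-coherent cohomology, and $\Db(\cA)$ for the subcategory of those with bounded coherent cohomology. The pullback of $\cA$ along $Y\to X$ is denoted $\cA_Y$.

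%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We collect the standard facts that will be used.

\subsection{Generation}
Let $\mathcal{T}$ be a triangulated category. We say that $W$ has \textbf{layers} $W_1,\dots,W_r$ if there are morphisms $0=F_0\to F_1\to\dots\to F_r=W$ with $\operatorname{cone}(F_{i-1}\to F_i)\cong W_i$. Then $\langle G\rangle_r$ consists of the summands of objects with $r$ layers, each a finite sum of shifts of $G$. If $\mathcal{T}$ has coproducts, allowing arbitrary sums defines $\overline{\langle G\rangle}_r$. A morphism is a \textbf{$G$-ghost} if it is killed by $\Hom(G[i],-)$ for all $i$, and a \textbf{$G$-coghost} if it is killed by $\Hom(-,G[i])$ for all $i$.

\begin{lemma}\label{lem:standard}\hfill
\begin{enumerate}
\item If $E\in\langle G\rangle_r$, then every composite of $r$ $G$-ghosts starting at $E$ vanishes, and so does every composite of $r$ $G$-coghosts ending at $E$.
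\item If the composite of $E_0\to E_1\to\dots\to E_r$ vanishes, then $E_0[1]\oplus E_r$ has the cones of these $r$ morphisms as layers.
\item If $E$ and $G$ are compact and $E\in\overline{\langle G\rangle}_r$, then $E\in\langle G\rangle_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the ghost lemma \cite[Lemma 4.11]{Rou08} and its dual. The second follows from the octahedral axiom. The third is \cite[Proposition 2.2.4]{BVdB03}.
\end{proof}

\subsection{Noncommutative schemes}
Let $\cA$ be a coherent algebra over $X$. If $\cA$ is regular, then the objects of $\Db(\cA)$ are perfect, and hence compact in $\Dqc(\cA)$. For an open subset $U$, every object of $\Db(\cA|_U)$ extends to $\Db(\cA)$ \cite[Theorem 4.4]{ELS20}. Since every finite subset of $X$ lies in an affine open, $X$ can be covered by $\dim X+1$ affine opens.

\begin{lemma}\label{lem:locallyzero}
If $X$ is covered by $q+1$ affine opens, then a composite of $q+1$ morphisms in $\Db(\cA)$, each of which vanishes at every stalk, is zero.
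\end{lemma}

\begin{proof}
On an affine open $U$, morphisms $E|_U\to E'|_U$ are the sections of $\sExt^0_{\cA}(E,E')$. So each of the given morphisms vanishes on every affine open. By induction it suffices to show the following: if $X=U\cup V$, if $\alpha\colon E\to E'$ vanishes on $U$, and if $\beta\colon E'\to E''$ vanishes on $V$, then $\beta\alpha=0$.

The morphism $\alpha$ factors through the fibre $F'$ of $E'\to\RR j_{U*}(E'|_U)$, and $\beta$ factors through the fibre $F''$ of $E''\to\RR j_{V*}(E''|_V)$. As $F'|_U=0$ and $F''|_V=0$, the Mayer--Vietoris sequence gives $\Hom(F',F'')=0$.
\end{proof}

Recall that a coherent sheaf $\cF$ on a projective scheme with a very ample line bundle $\cO(1)$ is \textbf{$a$-regular} if $H^i(\cF(a-i))=0$ for all $i>0$. In this case $\cF$ is $(a+1)$-regular, $\cF(a)$ is globally generated, and $H^0(\cF(a))\otimes_k H^0(\cO(b))\to H^0(\cF(a+b))$ is onto for all $b\geq0$ \cite[Lecture 14]{Mum66}.

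%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting cones along a filtration}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose an object has $r$ layers, each of which takes $e+1$ steps to build. The obvious estimate for the object is $r(e+1)$ steps. Here we give a criterion for an additive estimate, using a sheaf version of the Adams resolutions of \cite{Chr98}.

Fix a scheme $Z$ that is covered by $q+1$ affine opens, a very ample line bundle $\cO(1)$, a regular coherent $\cO_Z$-algebra $\cB$, and an object $P\in\Db(\cB)$ having $\cB$ as a direct summand. For $W\in\Db(\cB)$ put
\[
h(W):=\bigoplus_i\sExt^i_{\cB}(P,W),\qquad \cE:=h(P).
\]
Since $P$ is perfect, $\cE$ is a coherent sheaf of graded algebras and $h(W)$ is a coherent graded right $\cE$-module. The functor $h$ detects isomorphisms.

\begin{definition}
Let $\pd_P W$ be the supremum, over $z\in Z$, of the projective dimension of $h(W)_z$ over $\cE_z$. A \textbf{cover of degree $a$} of $W$ is a triangle $P'\to W\to W'\to P'[1]$ in which $P'$ is a finite sum of shifts of $P(-a)$ and $h(P')\to h(W)$ is onto.
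\end{definition}

Every $W$ has a cover of some degree $a\geq0$. Indeed, cover $Z$ by finitely many affine opens $Z_s$, where the $s$ are sections of one power of $\cO(1)$. On $Z_s$ the sheaf $h(W)$ is generated by finitely many morphisms from shifts of $P$, and these extend to $Z$ after multiplication by a power of $s$.

For any cover, the map $h(W)\to h(W')$ is zero and $h(W')$ is a shift of the kernel of $h(P')\to h(W)$. Thus $\pd_PW'\leq\max(\pd_PW-1,0)$.

\begin{proposition}\label{prop:layers}
Suppose $W\in\Db(\cB)$ has layers $W_1,\dots,W_r$ with $\pd_PW_i\leq e$, where $r\geq1$ and $e\geq0$. Then, for some $A\geq0$,
\[
W\in\Big\langle\bigoplus_{a=0}^AP(-a)\Big\rangle_{r+e+q}.
\]
If $Z$ is projective, and $\cE$ and all $h(W_i)$ are $b$-regular for some $b\geq0$, then $A$ can be chosen to depend only on $b$ and $r+e+q$.
\end{proposition}

\begin{proof}
Assume first that $r\geq2$. Choose a cover $P'\to W_1\to W_1'$, and let $\widetilde W$ be the cone of $P'\to W_1\to W$. By the octahedral axiom, $\widetilde W$ has layers $W_{12},W_3,\dots,W_r$, where $W_{12}$ fits in a triangle
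\[
W_1'\to W_{12}\to W_2\to W_1'[1]
\]
whose last morphism factors through $W_1[1]\to W_1'[1]$. That morphism is killed by $h$. So $h(W_{12})$ is an extension of $h(W_2)$ by $h(W_1')$, and $\pd_PW_{12}\leq e$. We have removed one layer at the price of one cover.

After $r-1$ such steps one layer remains, and $e$ further covers lead to an object $V_0$ such that $h(V_0)$ has projective stalks. Take $q+1$ more covers $P_i'\to V_i\to V_{i+1}$, for $0\leq i\leq q$. Every $h(V_i)_z$ is projective, so $h(P_i')_z\to h(V_i)_z$ splits. The resulting idempotent of $h(P'_i)_z$ comes from an idempotent of $(P'_i)_z$, whose image maps isomorphically to $(V_i)_z$. Hence $V_i\to V_{i+1}$ vanishes at every stalk, and $V_0\to V_{q+1}$ is zero by Lemma \ref{lem:locallyzero}. By Lemma \ref{lem:standard}(2), $V_0$ is a summand of an object with layers $P'_0,\dots,P'_q$. In total we used $(r-1)+e+(q+1)$ covers, which proves the first claim.

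For the second claim, note that an extension of $a$-regular sheaves is $a$-regular. It is therefore enough to show that, if $h(V)$ is $a$-regular with $a\geq0$, then $V$ has a cover $P'\to V\to V'$ of degree $a$ such that $h(V')$ is $(a+b+1)$-regular.

Put $H:=H^0(h(V)(a))$. The sheaf $h(V)(a)$ has no higher cohomology, so the local-to-global spectral sequence gives $H=\bigoplus_i\Hom(P(-a),V[i])$. It is also globally generated, so evaluation $H\otimes_kP(-a)\to V$ defines a cover. Let $\cF$ be the kernel in
\[
0\to\cF\to H\otimes_k\cE(-a)\to h(V)\to0.
\]
The middle term is $(a+b)$-regular. The long exact sequence gives $H^i(\cF(a+b+1-i))=0$ for $i\geq2$. It also gives this for $i=1$, because $H\otimes_kH^0(\cO(b))\to H^0(h(V)(a+b))$ is onto and factors through $H\otimes_kH^0(\cE(b))$.
\end{proof}

We can now prove the upper bound in Theorem \ref{A}. Smoothness of the base is not needed.

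\begin{theorem}\label{thm:upper}
Let $X$ be a projective scheme of dimension $d$ and $\cA$ a regular coherent $\cO_X$-algebra. If $\dim\Db(\cA|_{U_i})\leq\ell$ for every member of an affine open cover $\{U_i\}$, then
\[
\dim\Db(\cA)\leq(d+1)\ell+2d.
\]
\end{theorem}

\begin{proof}
We may assume the cover is finite. Extend generators from the $U_i$ to $X$, and let $G$ be the sum of these extensions and $\cA$. Then $\Db(\cA|_{U_i})=\langle G|_{U_i}\rangle_{\ell+1}$ for all $i$.

Let $E=E_0\in\Db(\cA)$. Dually to the construction of covers, there are triangles $E_{j+1}\to E_j\to G_j$, where $G_j$ is a finite sum of shifts of $G(a_j)$ with $a_j\geq0$, such that $\sExt^*_{\cA}(G_j,G)\to\sExt^*_{\cA}(E_j,G)$ is onto. Then $E_{j+1}\to E_j$ restricts to a $G|_{U_i}$-coghost on each $U_i$. By Lemma \ref{lem:standard}(1), any $\ell+1$ consecutive morphisms in this tower compose to zero on each $U_i$. So $E_r\to E$ vanishes for $r:=(d+1)(\ell+1)$, by Lemma \ref{lem:locallyzero}. Hence $E$ is a summand of an object with layers $G_{r-1},\dots,G_0$.

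Apply Proposition \ref{prop:layers} with $P=G$, $e=0$ and $q=d$. Choose $b\geq0$ such that $\cE$ is $b$-regular. Then $h(G_j)$ is $b$-regular as well, since $a_j\geq0$. Therefore $E\in\langle\bigoplus_{a=0}^AG(-a)\rangle_{r+d}$, with $A$ independent of $E$. Finally, $r+d-1=(d+1)\ell+2d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coherent algebras attached to an extension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next we fix a scheme $X$, integers $c\geq1$ and $n\geq2$, and an exact sequence of vector bundles
\begin{equation}\label{eq:ext}
0\to\cV\to\cW\to\cO_X\to0
\end{equation}
with class $\xi\in H^1(X,\cV)$. Powers of $\xi$ are taken in the ring $\bigoplus_iH^i(X,\bigwedge^i\cV)$. We put
\[
L:=(c+1)n-2,\qquad m:=n+c-1.
\]

\subsection{A sheaf of dg algebras}
Let $\Kos=\bigwedge\cW$ be the Koszul dg algebra of $\cW\to\cO_X$, with $\bigwedge^i\cW$ in degree $-i$ and differential $\mathrm{d}$. Write $\Kos_{\leq j}$ for the subcomplex $\bigoplus_{i\leq j}\bigwedge^i\cW$.

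\begin{lemma}\label{lem:power}
There is an isomorphism $H^0(X,\Kos_{\leq c})\cong H^c(X,\bigwedge^c\cV)$ that sends the class of $1$ to $\pm\xi^c$.
\end{lemma}

\begin{proof}
The complex $\Kos$ is obtained by splicing the exact sequences
\[
\textstyle 0\to\bigwedge^i\cV\to\bigwedge^i\cW\to\bigwedge^{i-1}\cV\to0.
\]
Hence $\Kos_{\leq c}\simeq(\bigwedge^c\cV)[c]$, and the class of $1$ is its image under the first $c$ connecting maps. Up to sign, the $i$-th sequence is obtained by tensoring \eqref{eq:ext} with $\bigwedge^{i-1}\cV$ and pushing out along the wedge product. So its connecting map is multiplication by $\pm\xi$.
\end{proof}

\begin{construction}\label{con:dga}
Let $S=\bigoplus_{w=0}^{L+1}S_w$ be the exterior algebra over $k$ on $x_0,\dots,x_L$. We call $w$ the \textbf{weight}, and we place all of $S$ in cohomological degree zero. Define a dg subalgebra of $\Kos\otimes_kS$ by
\[
\cK:=\bigoplus_w\cK_w,\qquad\cK_w:=\Kos_{\leq\lfloor w/n\rfloor}\otimes_kS_w.
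\]
It is closed under multiplication because $\lfloor w/n\rfloor+\lfloor w'/n\rfloor\leq\lfloor(w+w')/n\rfloor$. It lies in degrees $[-c,0]$ and contains $\cO_X\otimes_kS$. We have $\cK=\cO_X\oplus\cN$, where $\cN:=\bigoplus_{w\geq1}\cK_w$.
\end{construction}

Equivalently, $\cK=\bigoplus_i\bigwedge^i\cW\otimes_kI^i$ for the ideal $I=S_{\geq n}$, which is the shape of a Skoda complex \cite[\S9.6]{Laz04}. As $\lfloor(L+1)/n\rfloor=c$, Lemma \ref{lem:power} gives
\begin{equation}\label{eq:long}
[x_0x_1\cdots x_L]=\pm\xi^c\quad\text{in}\quad \textstyle H^0(X,\cK_{L+1})\cong H^c(X,\bigwedge^c\cV).
\end{equation}
By contrast, there are no long products once $\xi$ vanishes.

\begin{lemma}\label{lem:short}
Suppose \eqref{eq:ext} splits. Then there are graded direct summands
\[
\cN=\cN^{(1)}\supseteq\cN^{(2)}\supseteq\dots\supseteq\cN^{(m+1)}=:\cJ
\]
of the vector bundle $\cN$ such that
\begin{enumerate}
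\item $\cN\cdot\cN^{(j)}+\cN^{(j)}\cdot\cN\subseteq\cN^{(j+1)}$ for $1\leq j\leq m$,
\item $\mathrm{d}\cN\subseteq\cJ$, and $\cJ=\cJ'\oplus\cJ''$ with $\mathrm{d}\colon\cJ'\to\cJ''$ an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cW=\cV\oplus\cO_X\varepsilon$ with $\mathrm{d}\varepsilon=1$, and put
\[
\cJ'':=\bigoplus_w\ \bigoplus_{i<\lfloor w/n\rfloor}{\textstyle\bigwedge^i}\cV\otimes_kS_w,\qquad\cJ':=\varepsilon\wedge\cJ'',\qquad\cJ:=\cJ'\oplus\cJ''.
\]
Then (2) holds, and $\cJ$ is a two-sided ideal of $\cK$. Its weight $w$ part contains everything in $\cK_w$ of exterior degree less than $\lfloor w/n\rfloor$.

For $w=un+v$ with $0\leq v<n$, let $\lambda(w):=u+v$. Then $1\leq\lambda(w)\leq m$ for $1\leq w\leq L+1$. Define
\[
\cN^{(j)}:=\cJ+\bigoplus_{\lambda(w)\geq j}\cK_w.
\]
If $\lfloor(w+w')/n\rfloor>\lfloor w/n\rfloor+\lfloor w'/n\rfloor$, then $\cK_w\cdot\cK_{w'}\subseteq\cJ$. Otherwise $\lambda(w+w')=\lambda(w)+\lambda(w')$. This proves (1).
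\end{proof}

\subsection{Passing to an ordinary algebra}
We use the cobar construction; see \cite[\S2.2]{LV12} for background. Let $\cM:=\cN^\vee[-1]$, a graded vector bundle in degrees $[1,c+1]$, and let $\Omega$ be its tensor algebra over $\cO_X$. The identity of $\cN$ gives a section $\iota$ of $\cM\otimes\cN\subseteq\Omega\otimes\cN$ of degree one. There is a unique derivation $\partial$ of $\Omega$ such that
\[
(\partial\otimes1+1\otimes\mathrm{d})\iota+\iota^2=0,
\]
and it satisfies $\partial^2=0$. On generators $\partial=\partial_1+\partial_2$, where $\partial_1\colon\cM\to\cM$ and $\partial_2\colon\cM\to\cM\otimes\cM$ are dual, up to signs, to the differential and the product of $\cN$.

Consequently, making a complex $(V,D)$ of $\cO_X$-modules into a dg $\Omega$-module amounts to giving a degree one section $\alpha_V$ of $\sEnd(V)\otimes\cN$ with
\begin{equation}\label{eq:mc}
[D,\alpha_V]+\mathrm{d}\alpha_V+\alpha_V^2=0.
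\end{equation}
The section $\alpha_V$ is the image of $\iota$ under the action.

\begin{construction}\label{con:algebra}
Let $\Gamma:=\Omega\oplus\Omega D$ be the graded algebra obtained by adjoining an element $D$ of degree one, subject to
\[
D^2=0,\qquad D\omega-(-1)^{|\omega|}\omega D=\partial\omega.
\]
Graded $\Gamma$-modules are the same as dg $\Omega$-modules. Each $\Gamma^j$ is a vector bundle and $\Gamma^0=\cO_X$. Define the algebra of triangular matrices
\[
\cA=\cA(\xi,c,n):=\bigoplus_{0\leq i\leq j\leq L}\Gamma^{j-i}.
\]
This is an ordinary locally free $\cO_X$-algebra of finite rank. The abelian category of $\cA$-modules is the abelian category of dg $\Omega$-modules concentrated in degrees $[0,L]$.
\end{construction}

The construction commutes with base change. On an open subset $U$ where \eqref{eq:ext} splits and $\cV$ is free, all the objects above are pulled back from $\operatorname{Spec}k$. In particular $\cA|_U\cong\Lambda\otimes_k\cO_U$ for a finite dimensional triangular algebra $\Lambda$ with diagonal entries $k$. It follows that, when $X$ is smooth, $\cA$ and $\cA\boxtimes\cA^{\mathrm{op}}$ are regular, and $\Db(\cA)$ has a semiorthogonal decomposition into $L+1$ copies of $\Db(X)$.

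\subsection{A filtration of the diagonal}
Call a complex of $\cO_X$-modules \textbf{elementary} if it is a finite sum of complexes $\cF\otimes_kB$, where $\cF$ is a vector bundle and $B$ is a finite dimensional complex of vector spaces in nonnegative degrees.

\begin{lemma}\label{lem:diagonal}
Suppose \eqref{eq:ext} splits. Then, in the derived category of $\cA\otimes\cA^{\mathrm{op}}$-modules, $\cA$ has $m+2$ layers, each a shift of a bimodule
\[
(\Omega\otimes C\otimes\cA)^{\leq L}
\]
with $C$ elementary. Here the left module $\cA$ is regarded as a complex in degrees $[0,L]$, the algebra $\Omega$ acts on the first factor, and $(-)^{\leq L}$ denotes the quotient by all terms of degree greater than $L$.
\end{lemma}

\begin{proof}
Let $F$ be the kernel of the multiplication $\Omega\otimes\Omega\to\Omega$, and define $\delta\colon\Omega\to F$ by $\delta\omega=\omega\otimes1-1\otimes\omega$. This is a derivation that commutes with the differentials. Since $\Omega$ is a tensor algebra, $F$ is the free graded bimodule on $\delta\cM\cong\cM$.

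For $0\leq j\leq m$ let $\cM_j\subseteq\cM$ be the annihilator of $\cN^{(j+1)}$. Then $\cM_0=0$. For $j\geq1$, Lemma \ref{lem:short} gives
\[
\partial_1\cM_j=0,\qquad\partial_2\cM_j\subseteq\cM_{j-1}\otimes\cM_{j-1}.
\]
Let $F_j\subseteq F$ be the sub-bimodule generated by $\delta\cM_j$. Then $\partial\delta\cM_j=\delta\partial\cM_j\subseteq F_{j-1}$. So $F_j$ is a dg sub-bimodule, and $F_j/F_{j-1}\cong\Omega\otimes C_j\otimes\Omega$, where $C_j:=\cM_j/\cM_{j-1}$ has zero differential.

The quotient $F/F_m$ is free on $\cM/\cM_m=\cJ^\vee[-1]$. By Lemma \ref{lem:short}(2) this bundle is $\cU\oplus\partial_1\cU$, with $\partial_1$ an isomorphism from the first summand to the second. For a local section $u$ of $\cU$, the elements $\partial\delta u$ and $\delta\partial_1u$ of $F/F_m$ agree modulo left and right multiples by $\Omega^{>0}$. By the graded Nakayama lemma and a comparison of ranks, $F/F_m$ is therefore also free on $\delta\cU\oplus\partial\delta\cU$. Thus $F/F_m\cong\Omega\otimes C_{m+1}\otimes\Omega$ as dg bimodules, where $C_{m+1}$ is the complex $\cU\xrightarrow{\sim}\cU[-1]$.

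All the $C_j$ are elementary, and so is $C_0:=\cO_X$. The bimodules $\Omega$ and $\Omega\otimes C_j\otimes\Omega$ are locally free as graded right $\Omega$-modules. Hence the functor $(-\otimes_\Omega\cA)^{\leq L}$ preserves both the exact sequence $0\to F\to\Omega\otimes C_0\otimes\Omega\to\Omega\to0$ and the filtration of $F$. It sends $\Omega$ to $\cA$, and the claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding the Rouquier dimension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cA=\cA(\xi,c,n)$. We show that its Rouquier dimension is at most about $n$ wherever $\xi$ vanishes, and at least about $(c+1)n$ if $\xi^c\neq0$.

\begin{proposition}\label{prop:small}
Let $f\colon Y\to X$ be a morphism with $Y$ smooth and $f^*\xi=0$. If $Y\times Y$ is covered by $q+1$ affine opens, then
\[
\dim\Db(\cA_Y)\leq n+c+\dim Y+q.
\]
One may always take $q=2\dim Y$, and one may take $q=0$ when $Y$ is affine.
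\end{proposition}

\begin{proof}
By base change we may assume that $Y=X$ and that \eqref{eq:ext} splits. Put $e:=\dim Y$ and $r:=m+2+e+q$. Let $p_1,p_2\colon Y\times Y\to Y$ be the projections, let $\Delta$ be the diagonal, and put $\cB:=\cA\boxtimes\cA^{\mathrm{op}}$. Fix a very ample $\cO(1)$ on $Y$, and polarize $Y\times Y$ by $\cO(1)\boxtimes\cO(1)$.

We first build the diagonal. Finitely many complexes of vector spaces $B$ occur in the elementary complexes of Lemma \ref{lem:diagonal}. Consider the $\cB$-modules
\[
P_B:=\big(p_1^*\Omega\otimes(B\otimes_kp_2^*\cA)\big)^{\leq L},\qquad P:=\cB\oplus\bigoplus_BP_B.
\]
By that lemma, $\Delta_*\cA$ has $m+2$ layers, each a finite sum of shifts of modules $P_B\otimes\Delta_*\cF$ with $\cF$ a vector bundle on $Y$.

Locally on $Y\times Y$, the algebra $\cB$ and the modules $P_B$ are pulled back from $\operatorname{Spec}k$. So $h(P_B)=\sExt^*_{\cB}(P,P_B)$ is a vector bundle, and
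\[
h(P_B\otimes\Delta_*\cF)\cong h(P_B)\otimes\Delta_*\cF.
\]
Now $h(P_B)$ is a direct summand of $\cE=h(P)$, and $\Delta_*\cF$ locally has a free resolution of length at most $e$. Hence $\pd_P(P_B\otimes\Delta_*\cF)\leq e$. Proposition \ref{prop:layers} yields an integer $A$ with
\begin{equation}\label{eq:diag}
\Delta_*\cA\in\Big\langle\bigoplus_{a=0}^AP(-a)\Big\rangle_r.
\end{equation}

Next we apply these kernels. Let $R$ be the $k$-algebra whose modules are the complexes of vector spaces in degrees $[0,L]$. It is the path algebra of a linearly oriented quiver of type $A_{L+1}$ modulo all paths of length two, and it is derived equivalent to the path algebra itself \cite{Hap88}. Over the latter, every complex is a sum of shifts of modules, and every module is a sum of copies of the finitely many finite dimensional indecomposables \cite{RT74}. So there is an $H\in D^b(\operatorname{mod}R)$ with $D(R)=\overline{\langle H\rangle}_1$.

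Forgetting the $\Omega$-action makes every $\cA$-module a sheaf of $R$-modules. In the other direction, $Q_B(V):=(\Omega\otimes_kB\otimes_kV)^{\leq L}$ is an exact functor from $R$-modules to $\cA$-modules. It preserves sums and sends finite dimensional modules to coherent ones.

Fix $E\in\Dqc(\cA)$ and consider the triangulated functor
\[
\Phi(-):=\RR p_{1*}\big(-\otimes^{\mathbb{L}}_{p_2^*\cA}p_2^*E\big).
\]
We have $\Phi(\Delta_*\cA)\cong E$. Flat base change and the projection formula give
\begin{align*}
\Phi(\cB(-a))&\cong\cA(-a)\otimes_k\RR\Gamma(Y,E(-a)),\\
\Phi(P_B(-a))&\cong Q_B\big(\RR\Gamma(Y,E(-a))\big)(-a),
\end{align*}
where in the second line $\RR\Gamma(Y,E(-a))$ is viewed in $D(R)$. For $0\leq a\leq A$, all these objects lie in $\overline{\langle G\rangle}_1$, where
\[
G:=\bigoplus_{a=0}^A\Big(\cA\oplus\bigoplus_BQ_B(H)\Big)(-a)\in\Db(\cA)
\]
does not depend on $E$. By \eqref{eq:diag} we get $\Dqc(\cA)=\overline{\langle G\rangle}_r$. Lemma \ref{lem:standard}(3) then gives $\Db(\cA)=\langle G\rangle_r$, and $r-1=n+c+e+q$.
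\end{proof}

The lower bound has to hold for every generator. Following \cite{Opp09}, we produce a family of modules whose first order deformations at a general point are ghosts.

\begin{proposition}\label{prop:large}
Assume that $X$ is smooth and projective, or that $k$ is uncountable. If $\xi^c\neq0$, then
\[
\dim\Db(\cA)\geq L=(c+1)n-2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a family of modules.}
Let $T:=k[z_1,\dots,z_L]$ and $V_0:=\bigoplus_{j=0}^Lk[-j]$. Let $\sigma$ be the degree one endomorphism of $V_0$ that maps each summand identically to the next and kills the last. For a $T$-module $M$ put
\[
\Psi(M):=V_0\otimes_kM\otimes_k\cO_X,\qquad D=0,\qquad\alpha=\sigma\otimes x_0+\sum_{i=1}^L\sigma z_i\otimes x_i.
\]
The $z_i$ commute, while the $x_i$ are cycles that anticommute and square to zero. So \eqref{eq:mc} holds, and $\Psi$ is an exact functor from $T$-modules to quasi-coherent $\cA$-modules.

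Let $t\in k^L$, write $k_t$ for the corresponding simple $T$-module, and put $V:=\Psi(k_t)$. For $1\leq i\leq L$ let $M_i$ be the quotient of $T$ by $(z_i-t_i)^2$ and all $z_j-t_j$ with $j\neq i$. The exact sequence
\begin{equation}\label{eq:tangent}
0\to k_t\xrightarrow{z_i-t_i}M_i\to k_t\to0
\end{equation}
gives a morphism $\eta_i\colon V\to V[1]$ in $\Db(\cA)$.

\emph{Step 2: the product $\eta_1\cdots\eta_L\colon V\to V[L]$ is nonzero for every $t$.}
For an $\cA$-module $N$, let $\Theta(N)$ be $N\otimes\cK$ with the differential $D\otimes1+1\otimes\mathrm{d}+\alpha_N$. By \eqref{eq:mc} this is a right dg $\cK$-module. The functor $\Theta$ is exact, so by totalization it induces a triangulated functor from $\Db(\cA)$ to the derived category of right dg $\cK$-modules.

The module $\Theta(V)$ has a finite filtration whose quotients are shifts of $\cK$. Hence
\[
\Hom(\Theta V,\Theta V[j])=H^j\big(X,\End_k(V_0)\otimes_k\cK\big),
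\]
where the differential on the right is $\mathrm{d}+[\sigma\otimes y,-]$ and $y:=x_0+\sum_it_ix_i$. As a graded module $\Theta\Psi(M_i)=\Theta V\oplus\Theta V$, and the off-diagonal entry of its differential is $\sigma\otimes x_i$. So $\Theta(\eta_i)=\pm[\sigma\otimes x_i]$, and
\[
\Theta(\eta_1\cdots\eta_L)=\pm[\sigma^L\otimes x_1\cdots x_L].
\]

Define $\theta\colon\End_k(V_0)\otimes_k\cK\to\cK_{L+1}[-L]$ as follows: take the matrix entry going from the first summand of $V_0$ to the last, project it to weight $L$, and multiply on the left by $y$. For a commutator $[\sigma\otimes y,\varphi]$, the weight $L$ part of this entry has the form $yu+u'y$ with $u,u'$ of weight $L-1$. It is killed by $y$, since $y^2=0$ and $yu'=\pm u'y$. Thus $\theta$ is a morphism of complexes. It sends $\sigma^L\otimes x_1\cdots x_L$ to $yx_1\cdots x_L=x_0x_1\cdots x_L$, whose class is $\pm\xi^c\neq0$ by \eqref{eq:long}.

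\emph{Step 3: the $\eta_i$ are ghosts for general $t$.}
Suppose, for a contradiction, that $\Db(\cA)=\langle G\rangle_L$. Consider the complex of $T$-modules $C:=\RR\Hom_{\cA}(G,\Psi(T))$. We claim that we can arrange for $H^*(C)$ to be flat at some $t\in k^L$.

If $k$ is uncountable, we use that $H^*(C)$ has countable dimension over $k$, as one sees from a finite affine cover of $X$. So $H^*(C)$ is the union of an increasing sequence of finitely generated $T$-modules. Each of these is free away from a hypersurface, and any $t$ outside these countably many hypersurfaces will do.

If $X$ is smooth and projective, then $G$ is perfect and $H^*(C)$ is a finitely generated $T$-module. It is free on a dense open subset of $\operatorname{Spec}T$, which has a rational point if $k$ is infinite. If $k$ is finite, there is a point over a finite extension $k'$, and we may replace $k$ by $k'$. Indeed, the construction and the hypothesis $\xi^c\neq0$ are preserved. So is the equality $\Db(\cA)=\langle G\rangle_L$, because $k'/k$ is separable and hence every object $E$ over $k'$ is a summand of $k'\otimes_kE$. This proves the claim.

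Fix such a point $t$. A finite length module $M$ supported at $t$ has a finite free resolution over $T$. Therefore $\RR\Hom_{\cA}(G,\Psi(M))\cong C\otimes^{\mathbb{L}}_TM$, and by flatness its cohomology is naturally isomorphic to $H^*(C)\otimes_TM$. This is exact in $M$, so the connecting maps attached to \eqref{eq:tangent} vanish. In other words, each $\eta_i$ is a $G$-ghost. Since $V\in\langle G\rangle_L$, Lemma \ref{lem:standard}(1) gives $\eta_1\cdots\eta_L=0$, contradicting Step 2.
\end{proof}

\begin{remark}
When $X$ is smooth, both propositions also hold for the $\oplus$-dimension of $\Dqc$ with respect to $\Db$, in the sense of \cite[Definition 4.1]{DLM}. The upper bound was proved in that form, and the lower bound follows from Lemma \ref{lem:standard}(3). So the failures of descent below persist if one allows infinite sums.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to descent}
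%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to choose the class $\xi$. We begin with open covers, noting that $\xi$ vanishes on every affine scheme over $X$.

\begin{theorem}\label{thm:zariski}
Let $X$ be a smooth projective variety of dimension $d\geq1$ and let $n\geq2$. There is a regular locally free $\cO_X$-algebra $\cA$ such that $\dim\Db(\cA)\geq(d+1)n-2$, while
\[
\dim\Db(\cA_U)\leq n+d+\dim U
\]
for every morphism $U\to X$ with $U$ smooth and affine.
\end{theorem}

\begin{proof}
By Serre duality and Serre vanishing, there is a very ample line bundle $\cL$ with $H^i(X,\cL^{-j})=0$ for all $i<d$ and $j\geq1$. Let \eqref{eq:ext} be given by the evaluation map $\cW:=H^0(X,\cL)\otimes_k\cL^{-1}\to\cO_X$, and take $c=d$.

The complex $\Kos_{\leq d}/\cO_X$ is filtered by sums of the objects $\cL^{-i}[i]$ with $1\leq i\leq d$. As $H^{i-1}(X,\cL^{-i})=0$ for these $i$, it has no hypercohomology in degree $-1$. So $H^0(X,\cO_X)\to H^0(X,\Kos_{\leq d})$ is injective, and $\xi^d\neq0$ by Lemma \ref{lem:power}. Now apply Propositions \ref{prop:small} and \ref{prop:large} to $\cA(\xi,d,n)$.
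\end{proof}

\begin{example}
On $\mathbb{P}^1$, take the sequence $0\to\cO(-2)\to\cO(-1)^{\oplus2}\to\cO\to0$ with $c=1$ and $n=5$. The resulting algebra has Rouquier dimension at least $8$, and at most $7$ on every affine open.
\end{example}

\begin{theorem}\label{thm:affine}
Let $X$ be a smooth variety over an uncountable field. Then $X$ is affine if and only if $\dim\Db(\cA)=\max_i\dim\Db(\cA|_{U_i})$ for every coherent algebra $\cA$ and every finite affine open cover $\{U_i\}$.
\end{theorem}

\begin{proof}
The inequality $\geq$ always holds, since objects extend from open subsets. Suppose $X$ is affine. Then, for $E,G\in\Db(\cA)$, membership of $E$ in $\langle G\rangle_r$ can be tested after localizing at each prime of the center \cite[\S3]{Let21}. Taking for $G$ a sum of extensions of generators on the $U_i$ gives the inequality $\leq$.

Suppose $X$ is not affine. Choose sections $s_1,\dots,s_r$ of an ample line bundle $\cL$ whose nonvanishing loci are affine and cover $X$. They define a surjection $\cW:=(\cL^{-1})^{\oplus r}\to\cO_X$. If it split, there would be sections $t_i$ of $\cL^{-1}$ with $\sum s_it_i=1$. The functions $s_it_i$ have affine nonvanishing loci, so $X$ would be affine. Hence $\xi\neq0$.

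By Propositions \ref{prop:small} and \ref{prop:large}, the algebra $\cA(\xi,1,n)$ has Rouquier dimension at least $2n-2$, and at most $n+1+\dim X$ on every affine open. So the equality fails for $n>\dim X+3$.
\end{proof}

We turn to finite covers. A finite surjective morphism $f\colon Y\to X$ of smooth varieties is flat, so $\cQ:=f_*\cO_Y/\cO_X$ is a vector bundle. Let $\xi_f$ be the class of
\begin{equation}\label{eq:finite}
0\to\cQ^\vee\to(f_*\cO_Y)^\vee\to\cO_X\to0.
\end{equation}
The counit $f^*f_*\cO_Y\to\cO_Y$ shows that $f^*\xi_f=0$. Up to sign, $\xi_f$ corresponds to the morphism $\phi\colon\cQ[-1]\to\cO_X$ from the introduction. So $\nu(f)$ is the least $\nu$ such that $\xi_f^{\otimes\nu}\in H^\nu(X,(\cQ^\vee)^{\otimes\nu})$ vanishes. In particular $\nu(f)\leq\dim X+1$.

\begin{theorem}\label{thm:finite}
Let $f\colon Y\to X$ be a finite surjective morphism of smooth projective varieties of dimension $d$, over a field of characteristic $p>0$.
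\begin{enumerate}
\item The inequality \eqref{eq:known} holds for every coherent $\cO_X$-algebra.
\item If $\cO_X\to f_*\cO_Y$ does not split, then $\mu:=\min(\nu(f),p)$ is at least $2$. For every $n\geq2$ there is then a regular locally free $\cO_X$-algebra $\cA$ with
\[
\dim\Db(\cA)\geq\mu n-2\qquad\text{and}\qquad\dim\Db(\cA_Y)\leq n+4d.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim is the argument of \cite[Proposition 5.3]{DLM}, which we recall. Put $\nu=\nu(f)$. For $E\in\Db(\cA)$ the composite
\[
\cQ^{\otimes\nu}\otimes E[-\nu]\to\dots\to\cQ\otimes E[-1]\to E
\]
vanishes. The cones of its $\nu$ factors are shifts of the objects $f_*f^*(\cQ^{\otimes j}\otimes E)$. So if $\Db(\cA_Y)=\langle G\rangle_r$, then $E\in\langle f_*G\rangle_{\nu r}$ by Lemma \ref{lem:standard}(2).

For the second claim, put $c:=\mu-1$. Then $1\leq c\leq d$ and $\xi_f^{\otimes c}\neq0$. By graded commutativity of the cup product, the symmetric group acts on $\xi_f^{\otimes c}$ through the sign character. The antisymmetrization map of $(\cQ^\vee)^{\otimes c}$ therefore multiplies this class by $c!$, which is nonzero in $k$ as $c<p$. That map factors through $\bigwedge^c\cQ^\vee$, so $\xi_f^c\neq0$. Now apply Propositions \ref{prop:small} and \ref{prop:large} to $\cA(\xi_f,c,n)$.
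\end{proof}

Theorem \ref{C} follows by letting $n$ tend to infinity. For the optimality statement in the remaining case $\nu(f)=1$, take $\cA=\Lambda\otimes_k\cO_X$, where $\Lambda$ is the Beilinson algebra of $\mathbb{P}^N$. The two categories are then $\Db(X\times\mathbb{P}^N)$ and $\Db(Y\times\mathbb{P}^N)$. Both have dimension between $N$ and $N+2d$, by \cite{Rou08} and the subadditivity of diagonal dimension \cite[Lemma 2.16]{BF12}, and we let $N$ tend to infinity.

\begin{example}\label{ex:artin}
Let $k$ be algebraically closed of characteristic $p$, and let $Y\to X$ be a connected \'etale $\mathbb{Z}/p$-cover of an ordinary elliptic curve. By Artin--Schreier theory it defines a nonzero class $\xi\in H^1(X,\cO_X)$ that vanishes on $Y$. For $\cA=\cA(\xi,1,n)$ we get
\[
\dim\Db(\cA)\geq2n-2\qquad\text{and}\qquad\dim\Db(\cA_Y)\leq n+4.
\]
The two dimensions differ as soon as $n\geq7$.
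\end{example}

\begin{remark}\label{rem:correction}
Example \ref{ex:artin} contradicts Proposition 5.20 and Corollary 5.21 of \cite{DLM}, as numbered in the arXiv version. Both rely on Lemma 5.19 there, which states that $\cO_X\to f_*\cO_Y$ splits for every finite faithfully flat $f$. This is true locally on $X$, but it fails for any cover that kills a nonzero class in $H^1(X,\cO_X)$. The two results remain valid whenever the splitting exists, for instance when the degree of $f$ is invertible on $X$.
\end{remark}

The discrepancy is unbounded in every fixed positive characteristic.

\begin{example}\label{ex:degree}
Let $k$ be algebraically closed of characteristic $p$, and let $\Pi$ be an elementary abelian $p$-group of order $g>1$. By Serre's construction \cite[\S20]{Ser58}, $\Pi$ acts freely on a smooth complete intersection $Y$ of dimension $g$. Let $f\colon Y\to X:=Y/\Pi$ be the quotient. Since $H^i(Y,\cO_Y)=0$ for $0<i<g$, the Hochschild--Serre spectral sequence gives $H^{g-1}(\Pi,k)\cong H^{g-1}(X,\cO_X)$.

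The Koszul complex of \eqref{eq:finite} is associated with the augmented chain complex of the simplex on the vertex set $\Pi$. Hence $\xi_f^{g-1}$ corresponds, up to sign, to the mod $p$ Euler class of the reduced real regular representation of $\Pi$. That representation is a sum of nontrivial irreducible ones, whose Euler classes are nonzero elements of a polynomial subring of $H^*(\Pi,\mathbb{F}_p)$. Thus $\xi_f^{g-1}\neq0$. For $\cA=\cA(\xi_f,g-1,n)$ we obtain
\[
\dim\Db(\cA)\geq gn-2\qquad\text{and}\qquad\dim\Db(\cA_Y)\leq n+4g-1.
\]
\end{example}

In characteristic zero the same phenomenon occurs for proper covers that are not flat.

\begin{example}
Let $X$ be a nodal cubic curve over $\mathbb{C}$. A generator $\xi$ of $H^1(X,\cO_X)$ vanishes on the normalization $\mathbb{P}^1$. So $\cA(\xi,1,n)$ has Rouquier dimension at least $2n-2$, and its pullback to $\mathbb{P}^1$ has Rouquier dimension at most $n+4$. The bound of \cite[Example 5.15]{DLM} has the factor $2$ for this curve, which is therefore optimal.
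\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commutative and singular algebras}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We close with two cases that our arguments do not settle.

Construction \ref{con:algebra} trades the differential of $\cK$ for a noncommuting variable $D$, and the tensor algebra $\Omega$ is essential in Lemma \ref{lem:diagonal}. We know no commutative replacement for either.

\begin{question}
Is there a projective scheme $X$ over a field, possibly singular or nonreduced, for which $\dim\Db(X)$ exceeds $\dim\Db(U)$ for every affine open $U\subseteq X$?
\end{question}

Regularity enters Theorem \ref{thm:upper} through the coherence of the total Ext sheaf $\cE$. For a singular algebra there may be infinitely many nonzero Ext sheaves, with no common bound on their Castelnuovo--Mumford regularity. Theorem \ref{thm:zariski} shows that the factor $d+1$ is the best one can hope for.

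\begin{question}
Let $X$ be a projective scheme of dimension $d$. Is there a constant $C$ such that $\dim\Db(\cA)\leq(d+1)\ell+C$ for every coherent algebra $\cA$ whose Rouquier dimension is at most $\ell$ on the members of an affine open cover?
\end{question}

\end{document}
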